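\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\mathbf k}
\newcommand{\p}{\mathbf p}
\newcommand{\gen}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\vv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\df}{def}

\begin{document}
\title[An effective abc inequality for Campana points]{An effective abc inequality for Campana points on toric varieties over function fields}
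\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Vojta's abc inequality with error $\epsilon h$ for Campana points on an $n$-dimensional toric variety as soon as the multiplicities along the boundary exceed $c\,\epsilon^{-n-1}$. The constant $c$ is effective and independent of the function field. The exceptional set is the smallest possible, up to a factor $4n$ in $\epsilon$. For large multiplicities we deduce the exact exceptional set in Campana's conjecture, and we treat finite coverings with arbitrary branch locus. For constant hypersurfaces of degree $\delta$ in $\PP^n$, the multiplicity needed to confine the exceptions to explicit discriminant loci has exact order $\delta^{n-1}$.
\end{abstract}
\maketitle

\section{Introduction}

A curve on a variety is expected to meet a sufficiently positive divisor in many distinct points, unless the geometry of the pair gives a reason for the contrary. Vojta's abc conjecture \cite{Voj98} makes this precise. Let $\kk$ be an algebraically closed field of characteristic zero, let $K$ be the function field of a smooth projective curve $C$ of genus $\gen$ over $\kk$, and let $S\subset C(\kk)$ be finite.

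\begin{conjecture}\label{conj}
Let $D$ be a normal crossings divisor and $A$ a big divisor on a smooth projective variety $X$ over $K$. For every $\epsilon>0$, the inequality
\[
N^{(1)}_{D,S}(P)\ge h_{\mathbf K_X+D}(P)-\epsilon h_A(P)-O(1)
\]
holds for all $P\in X(K)$ outside a proper closed subset.
\end{conjecture}

The study of integral points on $\mathbb G_m^2$ and its coverings goes back to Corvaja and Zannier \cite{CZ08,CZ13}, and was extended to the non-split case in \cite{Tur,CT}. Guo, Nguyen, Sun and Wang \cite{GNSW} proved the inequality for integral points on tori of any dimension. Gasbarri, Guo and Wang \cite[Theorem 1.9]{GGW} extended it to Campana points whose multiplicity along the toric boundary is at least some $\ell=\ell(\epsilon)$, and deduced cases of Campana's conjecture. Ru and Wang \cite{RW} gave an analogue for entire curves. More recently, Gao \cite{Gao} treated abelian varieties, and Guo, Hou and Xie \cite{GHX} obtained the sharp inequality for curves of genus at most one on complex surfaces by a limiting argument.

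In this article we ask how large $\ell$ has to be, and which points are really exceptional. In \cite{GNSW,GGW} the constants come from an induction on the dimension. They are effective, but no rate is given, and the exceptional set includes the zero loci of all subsums of an equation of $D$. We give a polynomial bound for $\ell$ and show that only the visible obstructions occur.

\begin{definition}
Let $X$ be a smooth projective variety over $K$ with a fixed model over $C$. Let $\Delta=\sum(1-1/m_\alpha)D_\alpha$, where the $D_\alpha$ are distinct prime divisors and $m_\alpha\in\ZZ_{\ge2}\cup\{\infty\}$. A point $P\in X(K)\setminus\operatorname{Supp}\Delta$ is \emph{$(\Delta,S)$-integral} if, for all $\alpha$ and all $\p\notin S$, the intersection multiplicity $\lambda_{D_\alpha,\p}(P)$ is either $0$ or at least $m_\alpha$. We call $m_\alpha$ the \emph{multiplicity} of $\Delta$ along $D_\alpha$.
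\end{definition}

From now on $X$ is a smooth projective toric variety of dimension $n\ge2$, with torus $T=\mathbb G_m^n$, boundary $D_0$ and model $X\times C$. Using other Weil functions, as allowed in \cite{GGW}, amounts to enlarging $S$. A divisor is in \emph{general position} with $D_0$ if it contains no fixed point of $T$. We write $h$ for the usual height on $T\subset\PP^n$. On $T$ it is comparable with $h_A$, up to $O(1)$, for every big divisor $A$.

Let $F\in K[x_1,\dots,x_n]$ be nonzero, of degree at most $\delta$, where $\delta\ge1$. Let $\Pi(F)$ be its Newton polytope and $h(F)$ its height, and put
\[
\kappa=1+\gen+|S|+h(F).
\]
For $a\in\RR^n$, let $|a|=\sum|a_i|$, and let $w_F(a)$ be the length of the interval $\langle\Pi(F),a\rangle$. A \emph{one-parameter coset} is a map $t\mapsto\xi t^a=(\xi_1t^{a_1},\dots,\xi_nt^{a_n})$ with $\xi\in T(\bar K)$ and $a\in\ZZ^n\setminus\{0\}$.

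\begin{definition}
For $F(\xi)\ne0$, let $\nu(\xi,a)$ be the number of distinct roots of $F(\xi t^a)$ in $\bar K^*$. Thus $\nu(\xi,a)\le w_F(a)$. Put
\[
\theta(\xi)=\sup_{a\in\ZZ^n\setminus\{0\}}\frac{w_F(a)-\nu(\xi,a)}{|a|}.
\]
Let $Z_\epsilon$ be the Zariski closure in $T$ of $[F=0]\cup\{\theta>\epsilon\}$. Let $W(B)$ be the union of $[F=0]$ and the sets $\{\xi:\nu(\xi,a)<w_F(a)\}$ with $0<|a|\le B$.
\end{definition}

The set $W(B)$ is the union of the zero loci of $F$ and of the extreme coefficients and discriminants, with respect to $t$, of finitely many polynomials $F(xt^a)$. If $F$ is squarefree, then $F(xt^a)$ is squarefree as a Laurent polynomial in $x$ and $t$, so $W(B)\neq T$.

\begin{theorem}\label{toric}
Let $D$ be a reduced effective divisor on $X$ over $K$, in general position with $D_0$, and let $F$ be a squarefree equation of $D\cap T$. There is an effective constant $c$, depending only on $\delta$ and the fan of $X$, such that the following holds for $0<\epsilon\le1$.
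\begin{enumerate}
\item[(i)] $Z_\epsilon\subset W(c\,\epsilon^{-n-1})$. In particular $Z_\epsilon\ne T$.
\item[(ii)] Let $\Delta$ have multiplicity at least $c\,\epsilon^{-n-1}$ along every component of $D_0$, and let $P\notin Z_{\epsilon/4n}$ be $(\Delta,S)$-integral. Then either $h(P)\le c\,\epsilon^{-n-1}\kappa$, or
\begin{enumerate}
\item[(a)] $N_{D,S}(P)-N^{(1)}_{D,S}(P)<\epsilon h(P)$, and
\item[(b)] $N^{(1)}_{D,S}(P)\ge h_D(P)-\epsilon h(P)$.
\end{enumerate}
\item[(iii)] Let $Z\supset D$ be closed. Suppose that, over every finite extension of $K$ and for every $S$, inequality {\rm(b)} holds up to $O(1)$ for the $S$-integral points of $T$ outside $Z$. Then $Z\supset Z_\epsilon$.
\end{enumerate}
\end{theorem}

Without general position, the theorem holds for the strict transform of $D$ on a suitable toric blow-up; see Section \ref{weil}.

Our second result refines \cite[Theorem 1.10]{GGW} by determining its exceptional set. Let $D_1,\dots,D_s$ be distinct prime divisors meeting $T$, with irreducible equations $F_i$. Put $F=\prod F_i$ and
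\[
\Delta=\Delta_0+\sum_i(1-1/m_i)D_i,\qquad\operatorname{Supp}\Delta_0=D_0 .
\]
An \emph{orbifold coset} is a one-parameter coset such that, for every $i$, the Laurent polynomial $F_i(\xi t^a)$ is nonzero and all its roots in $\bar K^*$ have multiplicity at least $m_i$.

\begin{theorem}\label{campana}
There is an effective constant $c$, depending only on $\delta$ and the fan of $X$, with the following property. If all multiplicities of $\Delta_0$ are at least $c$, then every $(\Delta,S)$-integral point $P$ with $h(P)>c\kappa$ lies on an orbifold coset. If $\dim\Pi(F)=n$, the union of the orbifold cosets is not Zariski dense.
\end{theorem}

No general position is assumed here. The condition $\dim\Pi(F)=n$ holds for every smooth Campana orbifold $(X,\Delta)$ of general type. After enlarging $K$ and $S$, each orbifold coset carries $(\Delta,S)$-integral points of unbounded height, so none can be omitted.

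For constant divisors we obtain the sharp dependence on the degree.

\begin{theorem}\label{threshold}
Let $X=\PP^n$. Let $D$ be a reduced hypersurface of degree $\delta$ over $\kk$, in general position with $D_0$, and let $\Delta_\ell=(1-1/\ell)D_0+\frac12D$.
\begin{enumerate}
\item[(i)] There is an effective $c=c(n)$ such that, for $\ell\ge c\,\delta^{n-1}$, every $(\Delta_\ell,S)$-integral point $P\notin W(c\,\delta^{n-1})$ satisfies
\[
h(P)\le c\,\delta^{n-1}(1+\gen+|S|).
\]
\item[(ii)] Let $\delta\ge4n$ be even and $\ell=\lfloor\delta/2n\rfloor^{n-1}$. Let $K=\kk(t)$ and $S=\{0,\infty\}$. For every $B$ there is a smooth $D$ as above, with $D+D_0$ simple normal crossings, for which the $(\Delta_\ell,S)$-integral points outside $W(B)$ have unbounded height.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\Phi\in\kk[x_0,\dots,x_n]$ be a squarefree form of degree $\delta$ which vanishes at no coordinate point. Let $f_0,\dots,f_n\in\kk[t]$ be nonzero, not all constant and without a common zero, and let $e_i>2c\,\delta^{n-1}$. If $\Phi(f_0^{e_0},\dots,f_n^{e_n})$ is a perfect power, then $(f_0^{e_0}:\dots:f_n^{e_n})\in W(c\,\delta^{n-1})$. Indeed, this point has height at least $\min e_i$, and (i) applies with $S=\{\infty\}$.
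\end{example}

We also remove the hypothesis on the branch locus from \cite[Theorem 1.12]{GGW}.

\begin{theorem}\label{cover}
Let $\pi:Y\to X$ be a finite surjective morphism from a smooth projective variety over $K$. Suppose that $D_Y=(\pi^*D_0)_{\rm red}$ has normal crossings and that $\mathbf K_Y+D_Y$ is big. Then there are a constant $c$ and a proper closed set $Z\subset Y$, both independent of $S$, with the following property. If $\Delta$ has multiplicity at least $c$ along every component of $D_Y$, then $h(\pi(Q))\le c(1+|S|)$ for every $(\Delta,S)$-integral point $Q\notin Z$.
\end{theorem}

These results rest on an estimate for polynomials evaluated at $S$-units. For $u\in T(K)$ with $F(u)\ne0$, put
\[
\lambda_{F,\p}(u)=v_\p(F(u))-v_\p(F)-\min_{b\in\Pi(F)\cap\ZZ^n}v_\p(u^b),
\qquad
\df_F(u)=\sum_{\p}(\lambda_{F,\p}(u)-1)^+ .
\]
Here $v_\p(F)$ is the least order at $\p$ of a coefficient of $F$, and $x^+=\max\{x,0\}$.

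\begin{theorem}\label{main}
Let $n\ge1$ and $0<\epsilon\le1$, and let $u\in(\OO_S^*)^n$ satisfy $F(u)\ne0$.
\begin{enumerate}
\item[(i)] There is an effective $c=c(n,\delta)$ such that, if $h(u)\ge c\,\epsilon^{-n-1}\kappa$, then
\[
\df_F(u)\le(\epsilon+2n\theta(u))\,h(u).
\]
The term $2n\theta(u)$ may be omitted if $u\notin W(c\,\epsilon^{1-n})$.
\item[(ii)] Suppose that $F$ has coefficients in $\kk$ and that $1,x_1^\delta,\dots,x_n^\delta$ all occur in $F$. There is an effective $c=c(n)$ such that, if $h(u)\ge c\,\delta^{n-1}\epsilon^{-2n-1}\kappa$ and $u\notin W(c(\delta/\epsilon)^{n-1})$, then $\df_F(u)\le\epsilon\delta h(u)$.
\end{enumerate}
\end{theorem}

Optimizing $\epsilon$ in (i), and using $\df_F(u)\le\delta h(u)+h(F)$ when $h(u)<c\kappa$, gives an inequality valid whenever $F(u)\neq0$:
\[
\df_F(u)\le2n\theta(u)h(u)+c(n,\delta)\,h(u)^{\frac n{n+1}}\kappa^{\frac1{n+1}}+h(F).
\]
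For $n=2$ the exponent $2/3$ is that of the gcd estimate in \cite[Corollary 2.3]{CZ08}.

\begin{remark}
We do not determine the best exponent of $1/\epsilon$ in Theorem \ref{toric}(ii), and we claim nothing for small multiplicities. The exponent is at least $1$. To see this, take $X=(\PP^1)^n$, $D=[x_1=1]$, $K=\kk(t)$ and $S=\{\infty\}$. The points $((1-f^2)^\ell,\gamma_2,\dots,\gamma_n)$, with $f\in\kk[t]\setminus\kk$ and $\gamma_i\in\kk^*$, satisfy $N_{D,S}-N^{(1)}_{D,S}\ge h/2\ell$. Conjecture \ref{conj} predicts the exponent $1$ for fixed $K$, with a possibly larger exceptional set.
\end{remark}

The main tool is a zero estimate, proved in Section \ref{zero}. It shows that all polynomial relations of small degree and height satisfied by $u$ come from a single coset of a subtorus. It uses the derivation attached to $u$ in \cite{CZ08,GSW}, the translation argument of zero estimates on algebraic groups \cite{Ph}, and multiplier ideals in the spirit of \cite{EL}. In Section \ref{secmain} we count multiple zeros on this coset. Part (i) of Theorem \ref{main} uses Stepanov's method (compare \cite{HK}). Part (ii) combines the Wronskian method of \cite{BM,CZ08} with an ideal of codimension two, as in \cite{Lev,GSW}, and with Steinmetz's device for moving coefficients \cite{St}. In Sections \ref{sectoric} and \ref{secappl} we pass to Campana points by letting $S$ depend on the point, following \cite{GGW}.

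\section{Preliminaries}

\subsection{Notation and heights}
We write $v_\p$ for the order at $\p\in C(\kk)$, $\OO_S$ for the ring of $S$-integers, and $L(\dd)$ for the Riemann--Roch space of a divisor $\dd$. For $f\in K^*$ we put $h(f)=\sum_\p v_\p(f)^+$. For a polynomial $F$ we put $h(F)=-\sum_\p v_\p(F)$; this is nonnegative, and additive by Gauss's lemma. For $u\in T(K)$, let $\vv_\p=(v_\p(u_1),\dots,v_\p(u_n))$. Then
\begin{equation}\label{vsum}
\sum_\p\vv_\p=0,\qquad h(u)\le\sum_\p|\vv_\p|\le2nh(u).
\end{equation}
For a nonzero Laurent polynomial $A$, put $\psi_A(a)=-\min\langle\Pi(A),a\rangle$. Then $\psi_{AA'}=\psi_A+\psi_{A'}$ and $w_A(a)=\psi_A(a)+\psi_A(-a)$.

In the proofs, $c$ denotes a positive constant which may change from line to line.

\subsection{Local Weil functions and Campana points}\label{weil}
The numbers $\lambda_{F,\p}(u)$ are nonnegative integers and are additive in $F$. Put
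\[
h_F(u)=\sum_\p\lambda_{F,\p}(u)=h(F)+\sum_\p\psi_F(\vv_\p),
\]
so that
\begin{equation}\label{defcount}
\df_F(u)=h_F(u)-\#\{\p:\lambda_{F,\p}(u)>0\}.
\end{equation}
For $b,b'\in\Pi(F)\cap\ZZ^n$ we have $h(u^{b-b'})\le h_F(u)$. Hence $h(u)\le c(n,\delta)h_F(u)$ if $\dim\Pi(F)=n$.

Suppose that $D$ is in general position with $D_0$. On the chart of a maximal cone $\sigma$, it has an equation $x^{-b}F$ which is a polynomial in the coordinates of the chart, with nonzero constant term. So $\psi_F=-\langle b,\cdot\rangle$ on $\sigma$. It follows that $\lambda_{F,\p}$ is the Weil function $\lambda_{D,\p}$ of the closure of $D$ in $X\times C$. Accordingly $h_D=h_F$, and
\[
N_{D,S}=\sum_{\p\notin S}\lambda_{F,\p},\qquad N^{(1)}_{D,S}=\sum_{\p\notin S}\min\{1,\lambda_{F,\p}\}.
\]
For arbitrary $F$, let $D$ be the closure of $[F=0]$. Then $\lambda_{F,\p}$ is the Weil function of the strict transform of $D$ on any smooth toric blow-up on whose cones $\psi_F$ is linear. It equals $\lambda_{D,\p}$ whenever $\vv_\p=0$.

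For $P=u\in T(K)$, put $S_P=S\cup\{\p:\vv_\p\ne0\}$, and let $\kappa_P$ be $\kappa$ computed with $S_P$. The coordinates of $P$ are $S_P$-units. The number $\lambda_{D_0,\p}(P)$ is a piecewise linear function of $\vv_\p$, positive away from $0$. If it is $0$ or at least $\ell$ for every $\p\notin S$, then \eqref{vsum} gives
\begin{equation}\label{SP}
\kappa_P\le\kappa+c_Xh(P)/\ell,
\end{equation}
where $c_X$ depends only on the fan.

\subsection{Three lemmas}

\begin{lemma}\label{wronski}
Let $U\subset\OO_S$ be a $\kk$-vector space of dimension $N\ge1$. Let $o_1(\p)<\dots<o_N(\p)$ be the values of $v_\p$ on $U\setminus\{0\}$, and let $o(\p)$ be their sum. Then $o(\p)\ge\sum v_\p(y_i)$ for every basis $(y_i)$ of $U$, and
\[
\sum_{\p\in S}o(\p)+\sum_{\p\notin S}\max\{No_1(\p),\,o_N(\p)-N+1\}\le N^2(\gen+|S|).
\]
\end{lemma}

\begin{proof}
The $i$-th smallest order in a basis is at most $o_i(\p)$, which gives the first claim. The Wronskian of $U$ is a rational section of the $\binom N2$-th power of the canonical bundle, and its order at $\p$ is $o(\p)-\binom N2=\sum_i(o_i(\p)-i+1)$. For $\p\notin S$, each term of this sum is at least $o_1(\p)\ge0$. So the left-hand side is at most $\binom N2(2\gen-2+|S|)$.
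\end{proof}

\begin{lemma}\label{koszul}
Let $\phi_1,\phi_2$ be a regular sequence in a $\kk$-algebra $\mathcal A$, let $I=(\phi_1,\phi_2)$, and let $E\subset\mathcal A$ be a finite-dimensional subspace. For every integer $e\ge1$,
\[
e^2\dim E/(E\cap I)\le\dim\sum_{0\le i,j<e}\phi_1^i\phi_2^jE .
\]
\end{lemma}

\begin{proof}
The graded ring $\bigoplus I^j/I^{j+1}$ is the polynomial ring over $\mathcal A/I$ in the classes of $\phi_1,\phi_2$ \cite[Theorem 16.2]{Mat}. So if $s_1,s_2,\ldots\in E$ are linearly independent modulo $I$, the products $\phi_1^i\phi_2^js_l$ are linearly independent.
\end{proof}

\begin{lemma}\label{nadel}
Let $M$ be a smooth projective variety of dimension $N$ over $\kk$. Let $\LL$ be very ample, with $\LL\otimes\omega_M^{-1}$ globally generated. Let $\mathcal Z\ne M$ be an irreducible component of the common zero locus of some sections of $\LL$. Then the sections of $\LL^{2N+2}$ vanishing on $\mathcal Z$ generate the maximal ideal of $\OO_{M,\mathcal Z}$.
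\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal sheaf generated by the given sections. On a log resolution, let $\sum r_iE_i$ be its divisor and $\sum k_iE_i$ the relative canonical divisor. Let $\lambda$ be the minimum of $(k_i+1)/r_i$ over the $E_i$ with image $\mathcal Z$. This is the log canonical threshold at the generic point of $\mathcal Z$, so $\lambda\le N$.

At that point, the multiplier ideal $\mathcal J=\mathcal J(\mathfrak a^\lambda)$ is defined by the conditions $\operatorname{ord}_{E_i}\ge\lfloor\lambda r_i\rfloor-k_i$ for these $E_i$. The largest of the right-hand sides is $1$. Hence $\mathcal J\OO_{M,\mathcal Z}$ is the maximal ideal.

Since $\LL\otimes\mathfrak a$ is globally generated, Nadel vanishing \cite[\S9.4]{Laz} gives $H^i(M,\omega_M\otimes\LL^j\otimes\mathcal J)=0$ for $i>0$ and $j>\lambda$. By Mumford's regularity theorem \cite[\S1.8]{Laz}, the sheaf $\omega_M\otimes\LL^{2N+1}\otimes\mathcal J$ is globally generated. So is $\LL^{2N+2}\otimes\mathcal J$.
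\end{proof}

We also use two forms of B\'ezout's inequality \cite[\S\S12.2--12.3]{Ful}. An irreducible component of a linear section of a projective variety $V$ has degree at most $\deg V$. If $\dim V=j$, sections of globally generated line bundles $\LL_1,\dots,\LL_j$ have at most $(\LL_1\cdots\LL_j\cdot V)$ isolated common zeros on $V$.

\section{A zero estimate}\label{zero}

In this section and the next, $F$ and $u$ are as in Theorem \ref{main}. We scale $F$ so that one of its coefficients is $1$.

Choose $z\in K\setminus\kk$ with $h(z)\le\gen+1$, and write $f'=df/dz$. Add to $S$ the zeros and poles of $dz$ and the poles of the coefficients of $F$. This multiplies $\kappa$ by at most an absolute constant. Fix $\p_0\in S$, let $(dz)_0$ be the divisor of zeros of $dz$, and put
\[
\dd=2\Big(\sum_{\p\in S}(1-v_\p(F))\,\p+(dz)_0+2\gen\,\p_0\Big).
\]
Then $\dd$ has support $S$, and $4\gen+2\le\deg\dd\le c\kappa$. Moreover $u_i'/u_i\in L(\dd)$, and $f'\in L((m+1)\dd)$ whenever $f\in L(m\dd)$.

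Let $V(d,m)$ be the $\kk$-vector space of polynomials of degree at most $d$ with coefficients in $L(m\dd)$. Thus $F\in V(\delta,1)$. Extend $d/dz$ to a derivation $\nabla$ of $K[T]$ by setting $\nabla x_i=(u_i'/u_i)x_i$. Then
\begin{equation}\label{nabla}
(\nabla s)(u)=(s(u))',\qquad\nabla V(d,m)\subset V(d,m+1).
\end{equation}
In the coordinates $y_i=x_i/u_i$, the derivation $\nabla$ acts only on the coefficients. Consequently, \emph{a $\nabla$-stable $K$-subspace of $K[T]$ is spanned by Laurent polynomials in $y$ with coefficients in $\kk$}. Indeed, intersect it with the span of finitely many monomials; then $\nabla$ annihilates the reduced echelon basis of the intersection.

For a subtorus $H\subset T$, let $H_\RR\subset\RR^n$ be the span of its cocharacters.

\begin{proposition}\label{coset}
There is an effective $c_0=c_0(n)$ with the following property. For all integers $d,m\ge1$ there is a subtorus $H$, of dimension $r\geq 0$, such that:
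\begin{enumerate}
\item[(i)] every $s\in V(d,m)$ with $s(u)=0$ vanishes on $\Gamma=uH$;
\item[(ii)] $H_\RR$ is spanned by integer vectors $a$ with $|a|\le c_0d^{n-r}$;
\item[(iii)] if $\ba_\p$ is the orthogonal projection of $\vv_\p$ to $H_\RR$, then
\[
\eta:=\sum_\p|\vv_\p-\ba_\p|\le c_0d^{n-r-1}m\kappa .
\]
\end{enumerate}
In particular, $r\ge1$ if $h(u)>c_0d^{n-1}m\kappa$.
\end{proposition}

\begin{proof}
Let $M=C\times\PP^n$, let $\mathcal H$ be the pullback of $\OO(1)$, and let $\LL=\OO(m\dd)\boxtimes\OO(d)$. Then $H^0(M,\LL^j)=V(jd,jm)$, and Lemma \ref{nadel} applies to every $\LL^j$ with $j\ge1$. Put $\gamma=2n+5$ and
\[
I_i=\{s\in V(\gamma^id,\gamma^im):s(u)=0\}.
\]
Let $B_i\subset T_K$ be the zero locus of $I_i$. These sets decrease and contain $u$. So for some $i\le n$, the sets $B_i$ and $B_{i+1}$ have the same dimension at $u$, and hence a common irreducible component $\Gamma\ni u$. Property (i) holds for $\Gamma$. If $\Gamma=T$, we take $H=T$ and are done. Otherwise, let $\mathfrak P\subset K[T]$ be the prime ideal of $\Gamma$, and let $\mathcal Z$ be the closure of $\Gamma$ in $M$. It is a component of the zero locus of $I_i$ in $M$.

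\emph{The variety $\Gamma$ is a coset.} By Lemma \ref{nadel}, the maximal ideal of $K[T]_{\mathfrak P}$ is generated by elements
\[
s\in\mathfrak P\cap V\big((2n+4)\gamma^id,\,(2n+4)\gamma^im\big).
\]
Each of them vanishes at $u$, so \eqref{nabla} gives $\nabla s\in I_{i+1}\subset\mathfrak P$. Hence $\mathfrak P$ is $\nabla$-stable. Therefore $\Gamma=uH$ for an irreducible subvariety $H\subset T$ which is defined over $\kk$ and contains $1$.

Let $\xi\in H(\kk)$ and $s\in I_i$. Since $\xi u\in\Gamma$, the polynomial $s(\xi x)$ again belongs to $I_i$, so $s$ vanishes on $\xi\Gamma$. Thus the irreducible set $u\,\overline{H\cdot H}$ lies in $B_i$. It contains the component $\Gamma$, so $H\cdot H\subset H$. Comparing dimensions gives $\xi H=H$ for all $\xi\in H(\kk)$. Hence $H$ is a subtorus.

\emph{The bounds.} B\'ezout's inequality in the embedding by $\LL^{\gamma^i}$ gives $(\LL^{r+1}\cdot\mathcal Z)\le c\,(\LL^{n+1})$, that is,
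\[
d^{r+1}(\mathcal H^{r+1}\cdot\mathcal Z)+(r+1)d^rm\deg\dd\,\deg\Gamma\le c\,d^nm\deg\dd .
\]
Both terms on the left are nonnegative. Hence
\begin{equation}\label{bez}
\deg\Gamma\le c\,d^{n-r},\qquad(\mathcal H^{r+1}\cdot\mathcal Z)\le c\,d^{n-r-1}m\kappa .
\end{equation}

Write a basis of the cocharacter lattice of $H$ as the rows of an $r\times n$ matrix. Its nonzero maximal minors are, up to sign, degrees of coordinate projections $H\to\mathbb G_m^r$. So they are at most $\deg\Gamma$ in absolute value. Multiplying the matrix by the adjugate of an invertible $r\times r$ submatrix gives $r$ independent rows whose nonzero entries are such minors, up to sign. This proves (ii).

Let $b\in\ZZ^n$ be orthogonal to $H_\RR$, with $u^b\notin\kk$. Choose $r$ coordinates $x_j$, $j\in J$, which define an isogeny $H\to\mathbb G_m^r$. The variety $\mathcal Z$ has an open subset $(C\setminus S)\times H$, embedded by $(\p,y)\mapsto(\p,u(\p)y)$, on which $x^b=u^b$. For general $\alpha\in\kk^*$, the equations $x^b=\alpha$ and $x_j=1$ $(j\in J)$ have at least $h(u^b)$ isolated solutions there. So $h(u^b)\le|b|(\mathcal H^{r+1}\cdot\mathcal Z)$, which is also trivially true if $u^b\in\kk$. By homogeneity and continuity,
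\[
\sum_\p|\langle b,\vv_\p\rangle|\le2|b|\,(\mathcal H^{r+1}\cdot\mathcal Z)\qquad\text{for all }b\in H_\RR^\perp .
\]
Applying this to an orthonormal basis of $H_\RR^\perp$ and using \eqref{bez} gives (iii). Finally, if $r=0$, then $\eta\ge h(u)$ by \eqref{vsum}.
\end{proof}

Let $E(d,m)$ be the image of $V(d,m)$ in $K[\Gamma]$. Let $E'(d,m)\subset E(d,m)$ be the span of the images of the monomials
\begin{equation}\label{monomials}
x^b\prod_i(u_i'/u_i)^{j_i},\qquad b,j\in\ZZ_{\ge0}^n,\quad|b|\le d,\quad|j|\le m.
\end{equation}

\begin{lemma}\label{growth}
For any coset $\Gamma$ and all integers $k,d\ge1$ and $m\ge2$, we have $\dim E(kd,km)\le c(n,k)\dim E(d,m)$. The same holds for $E'$.
\end{lemma}

\begin{proof}
We cover the larger space by a sum of boundedly many multiples of the smaller one. Divide the exponents by $\lfloor d/n\rfloor+1$. This writes each monomial of degree at most $kd$ as a monomial of degree at most $d$ times one of $(kn)^n$ fixed monomials. Applied to both groups of variables in \eqref{monomials}, this settles $E'$.

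For $E$, let $m'=\lfloor m/2\rfloor$ and choose $z_1\in K$ with polar divisor $m'\dd$. For $l\ge m$ we have $L(l\dd)\cap z_1L(l\dd)=z_1L((l-m')\dd)$. By Riemann--Roch, $L(l\dd)+z_1L(l\dd)=L((l+m')\dd)$. Hence $L(km\dd)\subset\sum_{0\le j<3k}z_1^jL(m\dd)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Restriction to the coset}
Let $\Gamma=uH$ be given by Proposition \ref{coset} for some $d\ge\delta$ and $m\ge1$, and suppose $r\ge1$. An element of $K[\Gamma]$ is a sum $A=\sum A_\beta y^\beta$ over the characters $\beta$ of $H$. Its value at $u$ is $\sum A_\beta$, and $\nabla$ acts on the coefficients. When $A(u)\ne0$, put
\[
v^\Gamma_\p(A)=\min_\beta v_\p(A_\beta),\qquad\mu_\p(A)=v_\p(A(u))-v^\Gamma_\p(A)\ge0 .
\]
Both are additive in $A$, and $\sum_\p\mu_\p(A)=-\sum_\p v^\Gamma_\p(A)$.

Let $f=\sum f_\beta y^\beta$ be the restriction of $F=\sum c_bx^b$. Thus $f_\beta$ is the sum of the terms $c_bu^b$ with $b|_H=\beta$. Write $f=\bar f\tilde f$, where $\bar f$ is the radical of $f$, normalized by a monomial so that $\tilde f$ has nonzero constant term. Let $q$ be the number of vertices of $\Pi(f)$, and put
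\[
\rho=h(F)+\delta\eta,\qquad\theta_H=\sup_{0\ne a\in H_\RR}\frac{w_F(a)-w_{\bar f}(a)}{|a|}\le\delta .
\]

\begin{lemma}\label{restrict}
\begin{enumerate}
\item[(a)] The nonzero $f_\beta$ are linearly independent over $\kk$. No irreducible factor $A$ of $f$ divides $\nabla A$.
\item[(b)] Each nonzero $f_\beta$ has at most $\rho$ zeros outside $S$, and
\[
\df_F(u)\le2n\theta_Hh(u)+(q+3)\rho+\sum_\p(\mu_\p(\bar f)-1)^+ .
\]
\item[(c)] We have $\theta_H\le\theta(u)$. Let $B\ge c_0d^{n-1}$ be such that every proper face of $\Pi(F)$ is the locus where some $a\in\ZZ^n$ with $|a|\le B$ is minimal. If $u\notin W(B)$, then $f$ is squarefree, $\Pi(f)$ is the projection of $\Pi(F)$, and $\theta_H=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\sum\alpha_\beta f_\beta=0$ with $\alpha_\beta\in\kk$. Then $\sum_b\alpha_{b|_H}c_bx^b\in V(\delta,1)$ vanishes at $u$, hence on $\Gamma$. So every $\alpha_\beta f_\beta$ is zero.

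If $A$ divides $\nabla A$, the proper ideal $(A)$ is generated by elements of $\kk[H]$, so it has a zero $\xi\in H(\kk)$. Then $F(\xi x)$ vanishes at $u$, hence on $\Gamma$. Since $\xi\Gamma=\Gamma$, this contradicts $F(u)\ne0$.

(b) Put $\rho_\p=-v_\p(F)+\delta|\vv_\p-\ba_\p|\ge0$, so that $\sum\rho_\p=\rho$. For $f_\beta\ne0$, the numbers
\[
\tau_{\p,\beta}=v_\p(f_\beta)-\langle\beta,\ba_\p\rangle
\]
satisfy $\tau_{\p,\beta}\ge-\rho_\p$ and $\sum_\p\tau_{\p,\beta}=0$. Hence $\sum_\p\tau_{\p,\beta}^+\le\rho$. As $\ba_\p=0$ outside $S$, this proves the first claim. Choosing at each $\p$ a vertex $\beta$ which minimizes $\langle\beta,\ba_\p\rangle$, we also get
\begin{equation}\label{lower}
\sum_\p\mu_\p(f)\ge\sum_\p\psi_f(\ba_\p)-q\rho .
\end{equation}

For $A\ne0$, put $\hat h(A)=-\sum_\p\min_\beta(v_\p(A_\beta)-\langle\beta,\ba_\p\rangle)$. This is additive by Gauss's lemma, and nonnegative because $\sum\ba_\p=0$. So $\hat h(\tilde f)\le\hat h(f)\le\rho$, and therefore $\sum\mu_\p(\tilde f)\le\sum\psi_{\tilde f}(\ba_\p)+\rho$. Subtracting from \eqref{lower} gives
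\[
\sum_\p\mu_\p(\bar f)\ge\sum_\p\psi_{\bar f}(\ba_\p)-(q+1)\rho .
\]

By our normalization, $\psi_F\ge\psi_f\ge\psi_{\bar f}$ on $H_\RR$. Hence $\psi_F(a)-\psi_{\bar f}(a)\le w_F(a)-w_{\bar f}(a)\le\theta_H|a|$. Since $\sum|\ba_\p|\le2nh(u)+\eta$, we obtain
\[
h_F(u)\le\rho+\sum_\p\psi_F(\ba_\p)\le\sum_\p\mu_\p(\bar f)+2n\theta_Hh(u)+(q+3)\rho .
\]
Finally $\lambda_{F,\p}(u)\ge\mu_\p(f)\ge\mu_\p(\bar f)$, and \eqref{defcount} gives the inequality.

(c) For a nonzero integer vector $a\in H_\RR$, the Laurent polynomials $F(ut^a)$ and $\bar f|_{y=t^a}$ have the same roots. So $\nu(u,a)\le w_{\bar f}(a)$, whence $\theta_H\le\theta(u)$.

Suppose $u\notin W(B)$. Then the sum of the terms $c_bu^b$ over any face of $\Pi(F)$ is nonzero, so $\Pi(f)$ is the projection of $\Pi(F)$. For the spanning vectors $a$ of Proposition \ref{coset}(ii), we have $w_{\tilde f}(a)\le w_F(a)-\nu(u,a)=0$. Hence $\tilde f$ is a unit and $\theta_H=0$.
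\end{proof}

For a nonempty finite set $G\subset C\setminus S$, let $\mathcal A_G$ be the semilocal ring of $(C\setminus S)\times H$ at the points $(\p,1)$, $\p\in G$. It is a regular semilocal domain, hence factorial. It is stable under $\nabla$ and contains all the spaces $E(\cdot,\cdot)$. Two coprime elements which vanish at all the points $(\p,1)$ form a regular sequence in it.

\subsection{Proof of part (i)}
In this subsection the constants depend only on $n$ and $\delta$. Part (i) follows from Lemma \ref{restrict}(c) and the next proposition, with $e=\lceil c/\epsilon\rceil$.

\begin{proposition}\label{stepanov}
There is a constant $c$ with the following property. Let $e\ge c$ be an integer and suppose $h(u)\ge c\,e^{n+1}\kappa$. Let $H$ be given by Proposition \ref{coset} for $d=e\delta$ and $m=e^2$. Then $\dim H\ge1$ and
\[
\df_F(u)\le(2n\theta_H+c/e)\,h(u).
\]
\end{proposition}

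\begin{proof}
Proposition \ref{coset} gives $r\ge1$, and then $\rho\le c\,e^n\kappa$. Let $Q=\binom{n+\delta}n$. This bounds both $q$ and the number of nonzero $f_\beta$.

\emph{Step 1: zeros of high order.} Let $S'$ consist of $S$ and the zeros of the nonzero $f_\beta$, so that $|S'|\le|S|+Q\rho$. These $f_\beta$ are linearly independent $S'$-units. Apply Lemma \ref{wronski} to their span and to $S'$. At $\p\in S'$, replace an $f_\beta$ of least order by $F(u)=\sum f_\beta$. The resulting basis gives $o(\p)\ge\sum_\beta v_\p(f_\beta)+\mu_\p(f)$. At $\p\notin S'$, the largest order is at least $v_\p(F(u))=\mu_\p(f)$. Therefore
\[
\sum_{\p\in S'}\mu_\p(f)+\sum_{\p\notin S'}(\mu_\p(f)-Q)^+\le c(\kappa+\rho).
\]
Putting $G_l=\{\p\notin S':\mu_\p(\bar f)\ge2,\ \mu_\p(f)=l\}$, we deduce
\begin{equation}\label{Gl}
\sum_\p(\mu_\p(\bar f)-1)^+\le c(\kappa+\rho)+Q\sum_{l=2}^Q|G_l| .
\end{equation}

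\emph{Step 2: an ideal of codimension two.} Fix $l\le Q$ with $G=G_l$ nonempty. The elements $f,\nabla f,\dots,\nabla^{l-1}f$ lie in $E(\delta,Q)$ and vanish at all the points $(\p,1)$, $\p\in G$.

Since $v_\p^\Gamma(f)=0$ on $G$, each prime factor of $f$ in $\mathcal A_G$ comes from an irreducible factor $A\in K[\Gamma]$ with $\mu_\p(A)>0$ for some $\p\in G$. Its multiplicity $i$ in $f$ is less than $l$, because $\mu_\p(f)=l$ and $\mu_\p(\bar f)\ge2$. By Lemma \ref{restrict}(a), $A$ does not divide $\nabla^if$. So a general $\kk$-linear combination $\phi_2$ of $\nabla f,\dots,\nabla^{l-1}f$ is coprime to $\phi_1=f$ in $\mathcal A_G$.

Let $I=(\phi_1,\phi_2)$ and $N=\dim E(d,m)$. For $i,j<e$, we have $\phi_1^i\phi_2^jE(d,2m)\subset E(3d,2m+2eQ)$. Lemmas \ref{koszul} and \ref{growth} give a constant $c_1\ge1$ with
\[
\dim E(d,2m)/(E(d,2m)\cap I)\le c_1N/e^2 .
\]

\emph{Step 3: an auxiliary function.} Let $J=\lfloor e^2/2c_1\rfloor$. For $e$ large, $e^2/4c_1\le J\le m$. If $s\in E(d,m)$ and $i<J$, then $\nabla^is\in E(d,2m)$. So the requirements
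\[
\nabla^is\in I,\qquad0\le i<J,
\]
impose at most $N/2$ linear conditions on $s\in E(d,m)$. Choose a nonzero solution $s$. By Proposition \ref{coset}(i), $s(u)\ne0$.

At each $\p\in G$, the function $z-z(\p)$ is a uniformizer, and the derivatives of $s(u)$ of order less than $J$ vanish. Hence $v_\p(s(u))\ge J$. On the other hand, $s(u)$ has at most $dh(u)+m\deg\dd$ poles. Thus
\[
|G_l|\le\frac{dh(u)+m\deg\dd}J\le c\Big(\frac{h(u)}e+\kappa\Big).
\]
Insert this in \eqref{Gl} and apply Lemma \ref{restrict}(b). Since $\kappa+\rho\le c\,e^n\kappa\le c\,h(u)/e$, the proposition follows.
\end{proof}

\subsection{Proof of part (ii)}
Here the constants depend only on $n$. Let $e\ge2$ be an integer, and apply Proposition \ref{coset} with $d=e\delta$ and $m=e$. Suppose that $h(u)>c_0d^{n-1}m\kappa$ and $u\notin W(n+c_0d^{n-1})$. We will show that
\begin{equation}\label{splitgoal}
\df_F(u)\le c\Big(\frac{\delta h(u)}e+\delta^ne^{2n}\kappa\Big).
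\end{equation}
Part (ii) then follows by taking $e=\lceil2c/\epsilon\rceil$.

We have $r\ge1$. The proper faces of the simplex $\Pi(F)$ are cut out by vectors $a$ with $|a|\le n$. So by Lemma \ref{restrict}(c), $f$ is squarefree, $\theta_H=0$ and $q\le n+1$. Also $\rho=\delta\eta\le c\,\delta^ne^n\kappa$. By Lemma \ref{restrict}(b), it remains to bound $\sum(\mu_\p(f)-1)^+$.

Let $S'$ consist of $S$ and the zeros of the nonzero $u_i'/u_i$, so that $|S'|\le c\kappa$. Put $E=E'(d,m)$ and $N=\dim E$, so that $N\le c\,\delta^ne^{2n}$. Evaluation at $u$ embeds $E$ in $\OO_{S'}$. Let $G=\{\p\notin S':\mu_\p(f)\ge2\}$.

\emph{A subspace of small codimension.} If $G$ is empty, put $U=E$. Otherwise choose a general $\xi\in H(\kk)$, so that $f^\xi=f(\xi y)$ satisfies $\mu_\p(f^\xi)=0$ for all $\p\in G$. Since $v^\Gamma_\p(f^\xi)=v^\Gamma_\p(f)$, the quotient $\phi_1=f/f^\xi$ lies in $\mathcal A_G$ and vanishes on no fibre $\{\p\}\times H$ with $\p\in G$. Moreover $v_\p(\phi_1(u))=\mu_\p(f)$ on $G$.

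As $f$ is squarefree, Lemma \ref{restrict}(a) shows that $\phi_2=\nabla\phi_1$ is coprime to $\phi_1$. Put $U=E\cap(\phi_1,\phi_2)$. Then
\begin{equation}\label{baseU}
v_\p(s(u))\ge\mu_\p(f)-1\qquad(s\in U,\ \p\in G).
\end{equation}
Since $F$ has constant coefficients, $f,f^\xi\in E'(\delta,0)$ and $(f^\xi)^2\phi_2\in E'(2\delta,1)$. Hence $(f^\xi)^{3e}\phi_1^i\phi_2^jE\subset E'(4d,2m)$ for $i,j<e$. By Lemmas \ref{koszul} and \ref{growth}, the dimension $N'$ of $U$ satisfies
\[
N-N'\le cN/e^2 .
\]
In both cases $U$ contains $U_0=f\,E'(d-\delta,m)$. By Lemma \ref{growth}, $N_0=\dim U_0\ge N/c$.

\emph{Orders at the points of $S'$.} Choose a basis $s_1,\dots,s_N$ of $E$ consisting of monomials \eqref{monomials}. The values $s_i(u)$ are $S'$-units, and $v_\p^\Gamma(s_i)=v_\p(s_i(u))$. For $\p\in S'$, list these orders as $\alpha_1(\p)\le\dots\le\alpha_N(\p)$. Then
\[
\sum_{\p\in S'}\sum_i\alpha_i(\p)=0,\qquad\sum_{\p\in S'}\alpha_N(\p)\le c(dh(u)+m\kappa).
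\]

Two filtrations of a vector space have a common adapted basis. So $U$ has a basis $t_1,\dots,t_{N'}$ which is adapted to the filtration by $v^\Gamma_\p$ and contains a basis of $U_0$. The subspace $\{s\in U:v^\Gamma_\p(s)\ge\alpha_i(\p)\}$ has dimension at least $N'-i+1$. After reordering, therefore, $v_\p^\Gamma(t_i)\ge\alpha_i(\p)$. Also $\mu_\p(t_i)\ge\mu_\p(f)$ when $t_i\in U_0$. Hence
\[
\sum_{i=1}^{N'}v_\p(t_i(u))\ge\sum_{i=1}^N\alpha_i(\p)-(N-N')\alpha_N(\p)+N_0\,\mu_\p(f).
\]

Apply Lemma \ref{wronski} to the image of $U$ and to $S'$. The last inequality and \eqref{baseU} give
\[
N_0\sum_\p(\mu_\p(f)-1)^+\le c\,\frac N{e^2}(dh(u)+m\kappa)+cN^2\kappa .
\]
Dividing by $N_0$ proves \eqref{splitgoal}. \qed

\section{Proof of Theorem \ref{toric}}\label{sectoric}

\begin{proof}[Proof of {\rm(i)}]
Suppose $F(\xi)\ne0$ and $w_F(a)-\nu(\xi,a)>\epsilon|a|$. If $|a|\le c\,\epsilon^{-n-1}$, then $\xi\in W(c\,\epsilon^{-n-1})$ by definition.

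Otherwise, apply Theorem \ref{main}(i) over the constant field $\bar K$, to the point $u=\xi t^a$ over $\bar K(t)$, with $S=\{0,\infty\}$. Here $\kappa=3$ and $|a|/n\le h(u)\le|a|$. By \eqref{defcount}, if $c$ is large,
\[
\df_F(u)\ge w_F(a)-\nu(\xi,a)-2>\frac\epsilon2h(u).
\]
The theorem, applied with $\epsilon/2$, forces $u\in W(c\,\epsilon^{1-n})$. This set is closed and defined over $K$. Setting $t=1$ shows that it contains $\xi$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $c_1\ge1$ be the constant of Theorem \ref{main}(i), and put $\Theta=c_1(\epsilon/4)^{-n-1}$. Suppose that the multiplicities along $D_0$ are at least $2c_X\Theta$ and that $h(P)>2\Theta\kappa$. Then \eqref{SP} gives $\kappa_P<h(P)/\Theta$. In particular $|S_P|<\epsilon h(P)/4$. Apply Theorem \ref{main}(i) with $S_P$ and $\epsilon/4$. Since $\theta(P)\le\epsilon/4n$, we get
\begin{equation}\label{final}
\df_F(P)+|S_P|<\epsilon h(P).
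\end{equation}
By Section \ref{weil}, $N_{D,S}-N^{(1)}_{D,S}\le\df_F$ and $h_D-N^{(1)}_{D,S}\le\df_F+|S|$. This gives (a) and (b). General position was used only in this last step.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $\xi$ and $a$ be as in the proof of (i). Extend $K$ so that it contains the coordinates of $\xi$ and the roots of $F(\xi t^a)$. Fix $z\in K\setminus\kk$, and enlarge $S$ so that $z$ and the $\xi_i$ are $S$-units. The points $P_j=\xi z^{ja}$, $j\ge1$, are $S$-integral, and
\begin{gather*}
h_D(P_j)=j\,h(z)\,w_F(a)+O(1),\qquad h(P_j)\le j\,h(z)\,|a|+O(1),\\
N^{(1)}_{D,S}(P_j)\le j\,h(z)\,\nu(\xi,a)+O(1).
\end{gather*}
Thus $h_D(P_j)-N^{(1)}_{D,S}(P_j)-\epsilon h(P_j)\to\infty$. So $Z$ contains all but finitely many $P_j$, hence the whole coset, and in particular $\xi$.
\end{proof}

\section{Proof of Theorems \ref{campana}, \ref{threshold} and \ref{cover}}\label{secappl}

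\begin{proof}[Proof of Theorem \ref{campana}]
We prove the following claim by induction on $n\ge1$.

\emph{Let $F_1,\dots,F_s$, with $s\le\delta$, be arbitrary nonzero polynomials whose product has degree at most $\delta$. Let $u\in(\OO_S^*)^n$ with all $F_i(u)\ne0$. Suppose that $\lambda_{F_i,\p}(u)$ is $0$ or at least $m_i$, for all $i$ and all $\p\notin S$. Then either $u$ lies on an orbifold coset, or $h(u)\le c(n,\delta)\kappa$, where $\kappa=1+\gen+|S|+\sum h(F_i)$.}

Let $F$ be the radical of $\prod F_i$. Let $F^*$ be the product of those irreducible factors $A$ of $F$ for which $0<\operatorname{ord}_AF_i<m_i$ for some $i$. If $\dim\Pi(F^*)<n$, choose $a\in\ZZ^n\setminus\{0\}$ with $w_{F^*}(a)=0$. Then $F^*(ut^a)$ has no root, so $ut^a$ is an orbifold coset.

Now suppose $\dim\Pi(F^*)=n$. If $\p\notin S$ and $\lambda_{F^*,\p}(u)>0$, then $\lambda_{F,\p}(u)\ge2$. Otherwise a single factor $A$ of $F^*$ would contribute, and $\lambda_{F_i,\p}(u)=\operatorname{ord}_AF_i$ for all $i$, contrary to the hypothesis. Therefore
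\[
h(u)\le c\,h_{F^*}(u)\le c\,(2\df_F(u)+|S|).
\]
Apply Proposition \ref{stepanov} with a large $e$ depending only on $n$ and $\delta$. Either $h(u)\le c\kappa$, or we obtain a subtorus $H$ of dimension $r\ge1$ with $\theta_H>0$. Since $F$ is squarefree, $H\ne T$. This settles the case $n=1$.

By Proposition \ref{coset}, $H$ belongs to a finite list depending only on $n$ and $\delta$, and $h(u^b)\le c|b|\kappa$ for every character $b$ trivial on $H$. After a monomial change of coordinates from a finite list, we may assume that $H=\mathbb G_m^r\times\{1\}$ and $u=(u^{(1)},u^{(2)})$ with $h(u^{(2)})\le c\kappa$.

Multiplied by suitable monomials, the $F_i(x_1,\dots,x_r,u^{(2)})$ are polynomials of bounded degree. If each $F_i$ is scaled to have a coefficient $1$, their coefficients have height at most $c\kappa$. Add to $S$ the zeros and poles of their nonzero coefficients and of those of the $F_i$. These are at most $c\kappa$ points, and the hypotheses of the claim then hold for $u^{(1)}$. By induction, either $h(u^{(1)})\le c\kappa$, or $u$ lies on an orbifold coset contained in $uH$. This proves the claim.

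Apply the claim to $P$ and $S_P$. If $P$ lies on no orbifold coset, \eqref{SP} gives $h(P)\le c\kappa+c\,c_Xh(P)/\ell$, where $\ell$ is the least multiplicity of $\Delta_0$. For $\ell\ge2c\,c_X$, this is the first assertion.

If $\dim\Pi(F)=n$, then $w_F(a)\ge|a|/c$ for all $a$. On an orbifold coset, $\nu(\xi,a)\le w_F(a)/2$. So all orbifold cosets lie in $Z_{1/3c}$, which is proper by the proof of Theorem \ref{toric}(i). Lastly, on an orbifold coset the points $\xi z^{ja}$ of Section \ref{sectoric} are $(\Delta,S)$-integral for large $j$, once $S$ is large enough. This justifies the comment after the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
(i) We have $\sum_\p\lambda_{F,\p}(P)=\delta h(P)$, and no term with $\p\notin S$ equals $1$. Hence $\df_F(P)\ge\delta h(P)/2-|S|$. Suppose that $\ell\ge c\,\delta^{n-1}$ and $h(P)>c\,\delta^{n-1}\kappa$, with $c=c(n)$ large. By \eqref{SP}, Theorem \ref{main}(ii) applies with $S_P$ and $\epsilon=1/4$. It gives $\delta h(P)\le4|S|$, a contradiction.

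(ii) Let $b=\lfloor\delta/2n\rfloor\ge2$, so that $\ell=b^{n-1}$. Let $C_0\subset\mathbb A^n$ be the curve parametrized by
\[
u(t)=(t,\,t^b,\,\dots,\,t^{b^{n-2}},\,(t-1)^\ell).
\]
Let $I$ be the space of polynomials over $\kk$ of degree at most $\delta$ which vanish on $C_0$.

We first locate the base locus of $I$ in $\PP^n$. By expansion in base $b$, each $t^j$ with $j<\ell$ is the restriction of a monomial in $x_1,\dots,x_{n-1}$ of degree at most $(n-1)(b-1)$. Also $t^\ell=x_{n-1}^b$ on $C_0$. So $I$ contains the polynomials $x_{i+1}-x_i^b$ for $i\le n-2$, and a polynomial $x_n-A(x_1,\dots,x_{n-1})$. These generate the ideal of $C_0$.

Next, expand in powers of $(t-1)^\ell$. For $i<n$, this shows that $x_i^\delta$ agrees on $C_0$ with a polynomial of degree at most $\delta/b+(n-1)(b-1)<\delta$. So $I$ has at most one base point at infinity.

Take $F=G_1^2+G_2$, with $G_1$ general of degree $\delta/2$ and $G_2\in I$ general. The base locus of $\kk G_1^2+I$ is a finite subset of $C_0\cap T$, at which the general member is smooth. By Bertini's theorem, $D=[F=0]$ is smooth and transversal to all strata of $D_0$.

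Fix $\xi\in(C_0\cap T)(\kk)$ and $a\in\ZZ^n\setminus\{0\}$. Since $C_0\cap T$ is not a coset, some $G_2\in I$ has $G_2(\xi t^a)\ne0$. For general $G_1$, the Laurent polynomial $G_1(\xi t^a)$ has $w_F(a)/2>0$ roots in $\kk^*$, counted with multiplicity, and none of them is a root of $G_2(\xi t^a)$. For general $\lambda\in\kk$, the restriction of $G_1^2+\lambda G_2$ then has $w_F(a)$ distinct roots and does not vanish at $t=1$. This is an open condition on the pair $(G_1,\lambda G_2)$. Imposing it for all $|a|\le B$ gives $\xi\notin W(B)$.

The points $P_j=u(t^j)$, $j\ge1$, have dense image in $C_0$, so they lie outside $W(B)$. They satisfy $F(P_j)=G_1(P_j)^2$, and outside $S$ they meet $D_0$ only with multiplicity $\ell$. So they are $(\Delta_\ell,S)$-integral, and $h(P_j)=j\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Let $\omega=\bigwedge_i dx_i/x_i$. Under a finite map in characteristic zero, a simple pole of a top-degree form pulls back to simple poles. So the divisor $R$ of $\pi^*\omega$, viewed as a section of $\mathbf K_Y+D_Y$, is the closure of the ramification divisor of $\pi$ over $T$ (compare \cite{CZ13}). It is big by assumption. Let $F$ be a squarefree equation of $\pi(R)\cap T$. Then
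\begin{equation}\label{ram}
\pi^*[F=0]\ge R+R_{\rm red}\qquad\text{on }\pi^{-1}(T).
\end{equation}

We need a similar bound along the boundary. Let $X'\to X$ be a smooth projective toric blow-up on whose cones $\psi_F$ is linear, and let $D'\subset X'$ be the closure of $[F=0]$. Let $\pi':Y'\to X'$ be the normalization of $X'$ in the function field of $Y$, and let $\sigma:Y'\to Y$ be the induced birational morphism.

Let $E$ be a prime divisor of $Y'$ lying over the boundary of $X'$. Then $\operatorname{ord}_E(\pi'^*\omega)=-1$. Locally on $Y$, the form $\pi^*\omega$ is an equation of $R$ times a generator of $\mathbf K_Y+D_Y$. This generator has order at least $-1$ along $E$, because $D_Y$ has normal crossings. So $E$ does not occur in $\sigma^*R$. Together with \eqref{ram}, this gives $\sigma^*R\le\pi'^*D'$.

Put $P=\pi(Q)$, and assume $F(P)\ne0$. By Section \ref{weil}, $\lambda_{R,\p}(Q)\le\lambda_{F,\p}(P)+\gamma_\p$ for all $\p$, with constants $\gamma_\p$ which are almost all zero. Enlarge $S$ by a fixed finite set, so that $\pi$, the divisors above and \eqref{ram} extend to the models over $\OO_S$. For $\p\notin S_P$, inequality \eqref{ram} then gives $\lambda_{R,\p}(Q)\le(\lambda_{F,\p}(P)-1)^+$. Summing over $\p$,
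\[
h_R(Q)\le\df_F(P)+|S_P|+O(1).
\]

Since $R$ is big, there are a constant $c_1\ge1$ and a proper closed set $Z'\subset Y$ such that $h(P)\le c_1h_R(Q)+O(1)$ for $Q\notin Z'$ \cite[Proposition 10.11]{Voj11}. Take $\epsilon=1/2c_1$, and let $Z$ be the closure of $Z'\cup\pi^{-1}(Z_{\epsilon/4n})$.

If the multiplicities of $\Delta$ along $D_Y$ are at least $\ell$, then $\lambda_{D_0,\p}(P)$ is $0$ or at least $\ell$ for $\p\notin S$. So \eqref{SP} holds. Hence, for $\ell$ large and $Q\notin Z$, either $h(P)\le c\kappa$ or \eqref{final} holds. In the second case, $h(P)\le h(P)/2+O(1)$. In both cases $h(P)\le c(1+|S|)$.
\end{proof}

\end{document}
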